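\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\sgn{{\mathrm{sgn}\,}}
\renewcommand{\Re}{\mathop{\mathrm{Re}}\nolimits}
\renewcommand{\Im}{\mathop{\mathrm{Im}}\nolimits}
\newtheorem{theorem}{Theorem}

\title{Uniform approximation of $\sgn x$ by truncation of a Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

In 1978, W. H. J. Fuchs \cite{Fuchs} determined, up to a bounded factor,
the error of the best polynomial approximation of $\sgn(x)$ on two
intervals separated by the origin. For symmetric intervals the exact
asymptotics was found in 2006 by A.~Eremenko and P.~Yuditskii \cite{EY}.
They expressed the extremal polynomial through a conformal map onto a
curvilinear half-strip and passed to the limit in these maps. The
constant was then identified by comparison with a theorem of
S.~Bernstein on the approximation of $1/\sqrt{x}$.

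Later Nazarov, Peherstorfer, Volberg and Yuditskii \cite{NPVY} computed
the limit map explicitly, which makes Bernstein's theorem unnecessary.
This gives the simplest earlier proof known to us; it still requires the
conformal representation and the convergence of the maps. The extension
to two arbitrary intervals \cite{EY2} also uses conformal mapping.

In this paper we obtain the theorem of Eremenko and Yuditskii from the
binomial series, Stirling's formula and a count of zeros.

For $0<a<1$ put $X(a)=[-1,-a]\cup[a,1]$ and
$$L_m(a)=\min_{\deg p\leq 2m+1}\,\max_{X(a)}|p(x)-\sgn(x)|,$$
where it is enough to consider real polynomials $p$.

\begin{theorem}[Eremenko and Yuditskii]
For every $a\in(0,1)$,
$$\lim_{m\to\infty}
\sqrt{m}\left(\frac{1+a}{1-a}\right)^{m}L_m(a)=\frac{1-a}{\sqrt{\pi a}}.$$
\end{theorem}

Our estimates are uniform in $a$, so they also yield the companion
result of \cite{EY}. Denote by $L(A)$ the infimum of
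$\sup\{|f(x)-\sgn(x)|: x\in\mathbf{R},\ |x|\geq A\}$ over all entire
functions $f$ of exponential type at most one.

\begin{theorem}[Eremenko and Yuditskii]
$$\lim_{A\to\infty}\sqrt{A}\,e^{A}L(A)=\sqrt{2/\pi}.$$
\end{theorem}

In place of the extremal polynomials we use explicit ones. Put
\begin{equation}\label{x}
r=\frac{1-a}{1+a},\qquad z=e^{i\theta},\qquad x=\frac{|1-rz|}{1+r}.
\end{equation}
Then
\begin{equation}\label{x2}
x^2=\frac{1+a^2}{2}-\frac{1-a^2}{2}\cos\theta,
\end{equation}
so $x$ increases from $a$ to $1$ as $\theta$ runs from $0$ to $\pi$.
The coefficients $b_j=4^{-j}\binom{2j}{j}$ of the binomial series
$(1-w)^{-1/2}=\sum_{j\geq 0}b_jw^j$ satisfy
\begin{equation}\label{b}
b_j-b_{j+1}=\frac{b_j}{2j+2},\qquad\mbox{and}\qquad
b_j=\frac{1+O(1/j)}{\sqrt{\pi j}},\quad j\to\infty.
\end{equation}
Multiplying the series with $w=rz$ and $w=r\overline{z}$, we get the
classical expansion
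\begin{equation}\label{c}
\frac{1}{|1-rz|}=c_0+2\sum_{k=1}^\infty c_k\cos k\theta,\qquad
c_k=r^k\sum_{j=0}^\infty b_jb_{j+k}r^{2j}.
\end{equation}
By (\ref{x2}), $\cos k\theta$ is a polynomial of degree $k$ in $x^2$.
Therefore
\begin{equation}\label{P}
P_m(x)=(1+r)\,x\left(c_0+2\sum_{k=1}^m c_k\cos k\theta\right)
\end{equation}
is an odd polynomial of degree $2m+1$.

\begin{theorem}
Let $m\geq 0$, $0<a<1$ and $\displaystyle\delta=\frac{1-a}{4a(m+2)}$. Then
$$2c_{m+1}(1-\delta)\leq L_m(a)\leq\max_{X(a)}|P_m(x)-\sgn(x)|
\leq 2c_{m+1}(1+\delta).$$
\end{theorem}

The reason is that the $c_k$ nearly form a geometric progression with
ratio $r$, so the tail $\sum_{k\geq n}c_kz^k$ is close to
$c_nz^n/(1-rz)$. In our problem this tail is multiplied by
$(1+r)x=|1-rz|$, and the product has nearly constant modulus. Hence its
real part nearly equioscillates.

\medskip
{\em Remark.} The polynomials $P_m$ are not new. They come from the
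Chebyshev series of $1/\sqrt{t}$ on $[a^2,1]$, and were used for
computing the sign of a matrix by Hern\'andez, Jansen and Lellouch; see
\cite[Sect.~3]{Esh}. The lower estimate by alternation of signs is de la
Vall\'ee Poussin's argument \cite[Ch.~II]{Akh}. Its use for finding
asymptotics of best approximation goes back to Bernstein \cite{Bern},
and error curves of nearly constant modulus were studied by Trefethen
\cite{Tre}. What we add is the observation that for $\sgn(x)$ the
truncated series is asymptotically best with no correction at all. The
exact description of the extremal functions given in \cite{EY} is
neither used nor reproved here.
\medskip

Theorem 3 allows the gap to shrink as the degree grows.

\begin{theorem}
For $0<a<1$ and $am\geq 1$,
$$L_m(a)=\frac{1-a}{\sqrt{\pi am}}\left(\frac{1-a}{1+a}\right)^m
\left(1+O\left(\frac{1}{am}\right)\right),$$
where the constant in $O$ is absolute.
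\end{theorem}

{\em Remark.} For $a=\lambda(\log m)/m$ with fixed $\lambda>0$ this gives
$L_m(a)\sim m^{-2\lambda}/\sqrt{\pi\lambda\log m}$, which is eventually
greater than $a$ if $\lambda<1/2$, and less than $a$ if $\lambda>1/2$.
Since $L_m(a)-a$ decreases in $a$, the root of $L_m(a)=a$ is asymptotic
to $(\log m)/(2m)$. This is the relation behind the result on the L\'evy
distance in \cite[Theorem 5]{EY}.

\bigskip
{\em Proof of Theorem 3}. Put $n=m+1$. By (\ref{x}), (\ref{c}) and
(\ref{P}), for $a\leq x\leq 1$ we have
\begin{equation}\label{err}
1-P_m(x)=2\,|1-rz|\,\Re\sum_{k\geq n}c_kz^k.
\end{equation}
We write
\begin{equation}\label{tail}
(1-rz)\sum_{k\geq n}c_kz^k=c_nz^n-\sum_{k\geq n}(rc_k-c_{k+1})z^{k+1}.
\end{equation}
The first relation in (\ref{b}), applied to each term of the series for
$c_k$, gives
$$0\leq rc_k-c_{k+1}\leq\frac{rc_k}{2k+2}.$$
In particular $c_k\leq c_nr^{k-n}$ for $k\geq n$, so the modulus of the
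last sum in (\ref{tail}) is at most
$$\frac{c_n}{2n+2}\cdot\frac{r}{1-r}=c_n\delta.$$
Multiply (\ref{tail}) by the unimodular number $|1-rz|/(1-rz)$ and take
real parts. In view of (\ref{err}), the result is
\begin{equation}\label{cos}
|1-P_m(x)-2c_n\cos\phi(\theta)|\leq 2c_n\delta,\qquad
\phi(\theta)=n\theta-\arg(1-re^{i\theta}),
\end{equation}
with the principal value of the argument. As $P_m$ is odd, this proves
the upper estimate.

Since $\Re(1-rz)>0$, the function $\phi$ is continuous, and $\phi(0)=0$,
$\phi(\pi)=n\pi$. So there are points $a\leq x_0<x_1<\ldots<x_n\leq 1$
at which $\cos\phi$ equals $1,-1,1,\ldots$ in turn, and by (\ref{cos})
$$(-1)^j(1-P_m(x_j))\geq 2c_n(1-\delta),\qquad 0\leq j\leq n.$$
Suppose that a real polynomial $p$ of degree at most $2m+1$ deviates
from $\sgn(x)$ on $X(a)$ by less than $2c_n(1-\delta)$. Its odd part
does the same, so we may take $p$ odd. Then $p-P_m=(1-P_m)-(1-p)$ is
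non-zero and has sign $(-1)^j$ at $x_j$. Thus it has at least $n$
positive zeros and, being odd, at least $n$ negative ones. This is
impossible, because its degree is at most $2n-1$.

\bigskip
{\em Proof of Theorem 1}. Fix $a$, and let $n=m+1\to\infty$. Then
$\delta\to 0$, so $L_m(a)\sim 2c_n$ by Theorem~3. By (\ref{b}), the
ratios $b_{n+j}/b_n$ lie in $(0,1]$ and tend to $1$ for each $j$.
Dominated convergence gives
\begin{equation}\label{ratio}
\frac{c_n}{b_nr^n}=\sum_{j=0}^\infty\frac{b_{n+j}}{b_n}\,b_jr^{2j}
\to\frac{1}{\sqrt{1-r^2}}=\frac{1+a}{2\sqrt{a}}.
\end{equation}
Hence
$$L_m(a)\sim\frac{1+a}{\sqrt{a}}\,b_{m+1}r^{m+1}
\sim\frac{1-a}{\sqrt{\pi am}}\,r^m,$$
which is the assertion.

\bigskip
{\em Proof of Theorem 4}. We only need the rate of convergence in
(\ref{ratio}). By (\ref{b}), $1-j/(2n+2)\leq b_{n+j}/b_n\leq 1$. Since
$\sum_j jb_jw^j=(w/2)(1-w)^{-3/2}$, it follows that
$$1\geq\frac{c_n\sqrt{1-r^2}}{b_nr^n}
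\geq 1-\frac{r^2}{4(n+1)(1-r^2)}\geq 1-\delta.$$
Here $\delta\leq 1/(4am)\leq 1/4$, so Theorem 3 gives
$$(1-\delta)^2\leq\frac{\sqrt{a}\,L_m(a)}{(1-a)\,b_{m+1}r^m}\leq 1+\delta,$$
and it remains to insert $b_{m+1}=(1+O(1/m))/\sqrt{\pi m}$.

\bigskip
{\em Proof of Theorem 2}. We pass from polynomials to entire functions
by Bernstein's method of rescaling (see \cite{Gan} for an account). The
Phragm\'en--Lindel\"of theorem will be used in the following form
\cite[Theorem 6.2.4]{Boas}: an entire function of exponential type at
most $\sigma$ whose modulus is at most $M$ on the real line has modulus
at most $Me^{\sigma|\Im w|}$ at every point $w$.

Put $N=2m+1$. We claim that for $0<A<A'$
\begin{equation}\label{lim}
\limsup_{m\to\infty}L_m(A'/N)\leq L(A)\leq\liminf_{m\to\infty}L_m(A/N).
\end{equation}
By Theorem 4, for $A\geq 3$ every limit point of the sequence $L_m(A/N)$
has the form $\sqrt{2/(\pi A)}\,e^{-A}(1+O(1/A))$, with an absolute
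constant in $O$. So (\ref{lim}) with $A'\to A$ will give
$$L(A)=\sqrt{\frac{2}{\pi A}}\,e^{-A}\,(1+O(1/A)),$$
which contains Theorem 2.

To prove the left inequality in (\ref{lim}), let $f$ be of exponential
type at most one and have finite deviation $d$ from $\sgn(x)$ for
$|x|\geq A$. Then $f$ is bounded on the real line, say by $M$. Put
$\lambda=A/A'<1$ and choose $s>0$ with $\lambda\sinh s<s$. The even
$2\pi$-periodic entire function $f(\lambda N\cos t)$ is bounded by
$Me^{\lambda N\sinh s}$ in the strip $|\Im t|\leq s$. Shifting the path
of integration, we see that its $k$-th cosine coefficient has modulus
at most $2Me^{\lambda N\sinh s-ks}$. The sum of these bounds over $k>N$
tends to zero as $m\to\infty$. Thus on $[-1,1]$ the function
$f(\lambda Nx)$ differs from a polynomial of degree at most $N$ by
$o(1)$, uniformly. As $|\lambda Nx|\geq A$ on $X(A'/N)$, we obtain
$L_m(A'/N)\leq d+o(1)$.

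To prove the right inequality, let $N>A$ and let $p_m$ be an odd
extremal polynomial for $a=A/N$. Then $|p_m|\leq 2$ on $X(a)$, because
$L_m(a)\leq 1$. The substitution (\ref{x2}) turns $p_m(x)^2$ into a
trigonometric polynomial in $\theta$ of degree at most $N$, bounded by
$4$ on the real line. Hence $|p_m(x)|\leq 2e^{N|\theta|/2}$ for all
complex $x$ and $\theta$ related by (\ref{x2}). For $x=w/N$ this
relation reads
$$\sin^2\frac{\theta}{2}=\frac{w^2-A^2}{N^2-A^2},$$
and it has a solution with $N|\theta|/2\leq|w|+A+o(1)$, uniformly for
$w$ in any compact set. So the polynomials $p_m(w/N)$ are locally
uniformly bounded. By Montel's theorem we can choose a subsequence along
which $L_m(A/N)$ tends to its lower limit and $p_m(w/N)$ converges to an
entire function $f$. Then $|f(w)|\leq 2e^{|w|+A}$, so $f$ has
exponential type at most one, and
$|f(x)-\sgn(x)|\leq\liminf L_m(A/N)$ for real $x$ with $|x|\geq A$.
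This establishes (\ref{lim}).

\end{document}
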